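\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short construction of the limit flow of the circular unitary ensemble}
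\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haar unitary matrices of all dimensions can be coupled into a virtual isometry. Maples, Najnudel and Nikeghbali proved that, in this coupling, powers of the matrices converge almost surely to a flow on a random space of sequences. The eigenvalues of the flow form a sine-kernel process and its eigenvectors are Gaussian.

We give a short proof of this theorem. The limiting eigenvalues and eigenvectors are produced first, by a limit in law. Almost sure convergence then comes from the law of large numbers, and a geometric sum rules out any other eigenvector. The proof applies to a space containing the original one, and improves the rate of convergence of each eigenangle and eigenvector.
\end{abstract}

\maketitle
\hrule\tableofcontents
\hrule

\section*{Notation}

The space of complex sequences $w=(w_\ell)_{\ell\ge1}$ is $\C^\infty$, and $w[n]\in\C^n$ is the column formed by the first $n$ terms of $w$. The $\ell$th coordinate of a vector $v$ is $(v)_\ell=\langle v,e_\ell\rangle$. Scalars are identified with scalar matrices. We use $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{\cdot}_{\HS}$ for the Hilbert--Schmidt norm, and $\norm{\cdot}_p$ for the $L^p$ norm of a random variable. A standard complex Gaussian has density $\pi^{-1}e^{-\abs{z}^2}$.

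Asymptotic notation refers to $n\to\infty$. In almost sure statements, implied constants may be random and may depend on fixed parameters such as $k$ and $\eps$.

\section{Introduction}

At the scale of their mean spacing, the eigenangles of a large Haar unitary matrix resemble the \emph{determinantal sine-kernel process}, the point process on $\R$ with correlation functions
\[
\det\left(\frac{\sin\pi(s_p-s_q)}{\pi(s_p-s_q)}\right)_{1\le p,q\le r}.
\]
This process is also expected to describe the zeros of the Riemann zeta function, which is one reason to look for a natural random operator having it as its spectrum. Maples, Najnudel and Nikeghbali \cite{MNN13} obtained such an operator, in the form of a flow, as an almost sure limit of finite matrices. Our purpose is to give a short proof of their theorem.

The matrices are coupled as in \cite{Ner02,BNN13}. A \emph{virtual isometry} is a sequence $(u_n)_{n\ge1}$, with $u_n\in U(n)$, such that $u_{n+1}-(u_n\oplus1)$ has the smallest rank possible given $u_{n+1}$. This rank is at most one. There is a unique law on virtual isometries under which every $u_n$ is Haar distributed, and throughout the paper $(u_n)$ has this law. Almost surely the eigenvalues of $u_n$ are simple and different from $1$. We list their arguments on the whole real line as
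\[
\cdots<\theta^{(n)}_{-1}<\theta^{(n)}_0<0<\theta^{(n)}_1<\theta^{(n)}_2<\cdots,
\qquad \theta^{(n)}_{k+n}=\theta^{(n)}_k+2\pi,
\]
and let $P_k^{(n)}$ be the orthogonal projection on the eigenline of $e^{i\theta_k^{(n)}}$.

The first statement introduces the eigenvalues and eigenvectors of the limit.

\begin{theorem}\label{thm:spectral}
On an extension of the probability space, there are a sine-kernel process $\cdots<y_0<0<y_1<\cdots$ and an independent array $(t_{k,\ell})_{k\in\Z,\ell\ge1}$ of iid standard complex Gaussians with the following property. Put $t_k=(t_{k,\ell})_{\ell\ge1}$ and $g_k^{(n)}=P_k^{(n)}t_k[n]$. Almost surely, for all $k\in\Z$ and $\eps>0$,
\begin{gather}
\frac{n}{2\pi}\theta_k^{(n)}=y_k+O(n^{-\frac12+\eps}),\label{eq:angles}\\
\max_{\ell\le n}\abs{(g_k^{(n)})_\ell-t_{k,\ell}}=O(n^{-\frac12+\eps}).\label{eq:vectors}
\end{gather}
\end{theorem}

In particular $\norm{g_k^{(n)}}\sim\sqrt n$, so $t_k$ is the coordinatewise limit of eigenvectors of norm $\sqrt n$ with suitable phases. Thus $y_k$, and $t_k$ up to a phase, are functions of $(u_n)$, and they are the objects so denoted in \cite{MNN13}. The main result is then \cite[Theorem 1.1]{MNN13}.

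\begin{theorem}\label{thm:main}
Almost surely, there are a vector space $\F\subset\C^\infty$ and linear maps $V^\alpha:\F\to\F$, $\alpha\in\R$, with $V^0=1$ and $V^{\alpha+\beta}=V^\alpha V^\beta$, such that for all $w\in\F$ and $\alpha\in\R$:
\begin{enumerate}
\item $(u_n^{\floor{\alpha n}}w[n])_\ell\to(V^\alpha w)_\ell$ for every $\ell\ge1$;
\item $\norm{u_n^{\floor{\alpha n}}w[n]-(V^\alpha w)[n]}=o(\norm{w[n]})$ if $w\ne0$.
\end{enumerate}
Moreover, a non-zero sequence $w$ belongs to $\F$ and satisfies $V^\alpha w=e^{2\pi i\alpha\lambda}w$ for all $\alpha$, with $\lambda \in \R$, if and only if $\lambda=y_k$ and $w\in\C t_k$ for some $k\in\Z$.
\end{theorem}

Our space $\F$ is defined from $(u_n)$ alone, without reference to eigenvectors. It contains the space used in \cite{MNN13}, and the theorem follows for that space as well (Remark~\ref{rem:original}).

The proof in \cite{MNN13} follows the spectrum from one dimension to the next; see also \cite{MNN19} for its part on eigenangles and eigenvectors. It uses a rational equation for the new eigenvalues, bounds on extreme gaps, eigenvector martingales, an iteration over subsequences, and moments of traces. None of these is needed here. For fixed $k$, that proof gives the exponent $-\frac13$ in \eqref{eq:angles} and a Euclidean error $O(n^{1/3+\eps})$ for the eigenvectors, where we obtain $O(n^\eps)$. It also gives eigenangle bounds uniform in $\abs{k}\le n^{1/4}$, which are not part of the main theorem and which we do not consider. Valk\'o and Vir\'ag \cite{VV20} reach the exponent $-\frac12$ for the eigenangles in a different coupling.

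The closest earlier work is that of Najnudel \cite{Naj18}. The Cayley transform turns a virtual isometry into an infinite Hermitian matrix \cite{Ner02,BO01}. The classification of unitarily invariant laws by Pickrell \cite{Pic91} and Olshanski and Vershik \cite{OV96} writes such a matrix as a Gaussian series, whose coefficients were identified in our case by Borodin and Olshanski \cite{BO01}. From the classification, Najnudel deduces the convergence of the eigenvector coordinates for every invariant law, without rates and without treating the flow. The series, and the idea of reading the eigenvectors from it, are due to these authors. We derive the series directly, in less than a page, so the classification is not used.

We borrow three other ideas. Matrices sampled from a Hilbert--Schmidt kernel, as ours turn out to be, were studied by Koltchinskii and Gin\'e \cite{KG00}. Passing from norms to coordinates by unitary invariance, and averaging over powers of $u_n$, both come from \cite[Sections 9 and 11]{MNN13}. Our use of Baire's theorem is patterned on Osgood's classical argument for pointwise limits. The proofs themselves rely only on textbook results; those on random matrices and martingales are stated in Appendix~\ref{sec:classical}.

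\section{Overview of the construction}

In Section~\ref{sec:cayley} we check that the Cayley transforms $H_n$ of the $u_n$ are the corners of one infinite matrix $H$. Hence the law of $H_n$ can be computed from the spectral decomposition of $H_N$, for any $N\ge n$. Letting $N\to\infty$ in Section~\ref{sec:law} gives
\[
H=\gamma+\sum_{k\in\Z}x_k(t_kt_k^*-1),\qquad x_k=\frac1{\pi y_k},
\]
with $\gamma$ a real random variable.

By the law of large numbers along the rows of $H$, the vector $t_k[n]$ is an approximate eigenvector of $H_n/n$, with eigenvalue $x_k$. The same estimate shows that the $x_k$ exhaust the Hilbert--Schmidt norm of $H_n/n$, which leaves no room for other non-zero limiting eigenvalues. Theorem~\ref{thm:spectral} follows in Sections~\ref{sec:angles} and~\ref{sec:vectors}.

The rest is deterministic. Summing a geometric series expresses the time integral of $u_n^{\floor{\alpha n}}$ in terms of $H_n/n$. This identity gives both the lower bound on $\norm{w[n]}$ needed in Section~\ref{sec:flow} and the list of eigenvectors in Section~\ref{sec:only}.

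\section{Virtual isometries and the Cayley transform}\label{sec:cayley}

Define a Hermitian matrix $H_n$ by either of the equivalent relations
\begin{equation}\label{eq:cayley}
u_n=(H_n+i)(H_n-i)^{-1},\qquad (1-u_n)^{-1}=\tfrac12(1+iH_n).
\end{equation}
The matrix $A_n:=H_n/n$ has the same eigenvectors as $u_n$, with eigenvalues
\[
x_k^{(n)}:=\frac1n\cot\frac{\theta_k^{(n)}}2 .
\]

\begin{lemma}\label{lem:corner}
There is an infinite Hermitian matrix $H=(H_{\ell,m})_{\ell,m\ge1}$ whose upper left $n\times n$ corner is $H_n$ for every $n$.
\end{lemma}

\begin{proof}
Write $u=u_{n+1}$, $u'=u_n\oplus1$ and $e=e_{n+1}$. The range of $u-u'$ has dimension at most one, so it is spanned by $(u-u')e=(u-1)e\ne0$. For $v\in\C^n\subset\C^{n+1}$, there is therefore a scalar $c$ with
\[
(1-u_n)v=(1-u)v+(u-u')v=(1-u)(v+ce).
\]
Hence $(1-u_n)^{-1}$ is the upper left corner of $(1-u)^{-1}$, and \eqref{eq:cayley} gives the result.
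\end{proof}

\section{The law of the infinite matrix}\label{sec:law}

Let $y=(y_k)_{k\in\Z}$ be a sine-kernel process, ordered as in Theorem~\ref{thm:spectral}, and put $x_k=1/(\pi y_k)$. Since $y$ has unit intensity, almost surely $\sum_kx_k^2<\infty$. Given $y$, the series in the next statement thus has independent centered terms with summable variances. It converges almost surely and in $L^2$, say in the order of increasing $\abs{y_k}$.

\begin{proposition}\label{prop:series}
On an extension of the probability space, there are a sine-kernel process $y$, a real random variable $\gamma$, and an array $t=(t_{k,\ell})$ of iid standard complex Gaussians independent of $(y,\gamma)$, such that almost surely, for all $\ell,m\ge1$,
\begin{equation}\label{eq:series}
H_{\ell,m}=\gamma\,\delta_{\ell,m}+\sum_{k\in\Z}x_k\bigl(t_{k,\ell}\overline{t_{k,m}}-\delta_{\ell,m}\bigr).
\end{equation}
\end{proposition}

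\begin{proof}
It is enough to prove equality in law, since one can then draw $(y,\gamma,t)$ from its conditional law given that the right side equals $H$.

Let $N\ge2$, let $y_k^{(N)}=N\theta_k^{(N)}/2\pi$, and let $I_N$ be the set of the $N$ consecutive indices with $-N/2<y_k^{(N)}\le N/2$. By (A2), we can diagonalize $u_N$ by a Haar unitary matrix $W$ independent of the eigenangles. Denote the columns of $\sqrt N\,W$ by $t_k^{(N)}$, with $k$ read modulo $N$, and put $\gamma_N=\sum_{k\in I_N}x_k^{(N)}$. For $K\ge1$, the spectral theorem gives
\begin{equation}\label{eq:split}
H_N=\gamma_N+\sum_{k\in I_N}x_k^{(N)}\bigl(t_k^{(N)}t_k^{(N)*}-1\bigr)=\gamma_N+S_{N,K}+R_{N,K},
\end{equation}
where $S_{N,K}$ collects the terms with $\abs{y_k^{(N)}}\le K$ and $R_{N,K}$ the others.

We have $R_{N,K}=WDW^*$, where $D$ is the traceless part of the diagonal matrix with entries $Nx_k^{(N)}\mathbf 1\{\abs{y_k^{(N)}}>K\}$, $k\in I_N$. For these indices $\abs{x_k^{(N)}}\le1/(\pi\abs{y_k^{(N)}})$. By (A3) and the unit intensity of $y^{(N)}$, for $\ell,m\le N$,
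\begin{equation}\label{eq:tail}
\E\abs{(R_{N,K})_{\ell,m}}^2\le\frac{\E\norm{D}_{\HS}^2}{N^2-1}\le\frac{N^2}{N^2-1}\int_{\abs{s}>K}\frac{ds}{\pi^2s^2}\le\frac1K .
\end{equation}

By (A1) and (A2), $(y^{(N)},t^{(N)})$ converges in law to an independent pair $(y,t)$. Almost surely no $y_k$ equals $0$ or $\pm K$, so the entries of $S_{N,K}$ converge jointly in law to those of the finite sum
\[
S_K=\sum_{\abs{y_k}\le K}x_k(t_kt_k^*-1).
\]
By Lemma~\ref{lem:corner}, the $(1,1)$ entry of $H_N$ does not depend on $N$. So \eqref{eq:split} and \eqref{eq:tail}, with $K=1$, show that $(\gamma_N)$ is tight. Along a subsequence, $(y^{(N)},\gamma_N)$ converges in law to some $(y,\gamma)$. As $t^{(N)}$ is independent of $(y^{(N)},\gamma_N)$, the entries of $\gamma_N+S_{N,K}$ then converge jointly in law to those of $\gamma+S_K$, with $t$ independent of $(y,\gamma)$.

Now fix $n$ and take $n\times n$ corners in \eqref{eq:split}. The left side is $H_n$ for all $N\ge n$. Let $N\to\infty$ along the subsequence, and then $K\to\infty$. Since \eqref{eq:tail} is uniform in $N$, the matrix $H_n$ has the same law as the corner of $\gamma+\lim_KS_K$ (see \cite[Theorem 3.2]{Bil99}).
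\end{proof}

From now on we condition on $(y,\gamma)$. The only remaining randomness is the Gaussian array, and the $x_k$ are square-summable constants with
\begin{equation}\label{eq:order}
x_1>x_2>\cdots>0>\cdots>x_{-1}>x_0.
\end{equation}
By the law of large numbers, almost surely $\norm{t_k[n]}\sim\sqrt n$ for all $k$.

\section{Convergence of the eigenangles}\label{sec:angles}

The three estimates below all come from one bound on sums along the rows of $H$.

\begin{lemma}\label{lem:rows}
Almost surely, for all $k\in\Z$, $\ell\ge1$ and $\eps>0$,
\[
\norm{(A_n-x_k)t_k[n]}=O(n^\eps),\qquad
\norm{A_ne_\ell}=O(n^{-\frac12}),\qquad
\norm{A_n}_{\HS}^2\to\sum_{j\in\Z}x_j^2 .
\]
\end{lemma}

\begin{proof}
Put $q_\ell=\sum_jx_j^2\abs{t_{j,\ell}}^2$, and let $Z_{\ell,m}$ denote either of the two arrays
\[
H_{\ell,m}t_{k,m}-x_kt_{k,\ell},\qquad \abs{H_{\ell,m}}^2-q_\ell .
\]
Applying (A4) to \eqref{eq:series} shows that the $H_{\ell,m}$ are bounded in every $L^p$, $p<\infty$, uniformly in $\ell$ and $m$. The same then holds for the $Z_{\ell,m}$. Conditionally on $(t_{j,\ell})_{j\in\Z}$, the variables $Z_{\ell,m}$ with $m\ne\ell$ are independent and centered, by \eqref{eq:series}. So (A4) gives $\norm{\sum_{m\le n}Z_{\ell,m}}_p\le C\sqrt n$, with $C$ independent of $\ell$ and $n$. By Markov's inequality,
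\[
\Prob\Bigl(\max_{\ell\le n}\Bigl\lvert\sum_{m\le n}Z_{\ell,m}\Bigr\rvert>n^{\frac12+\eps}\Bigr)\le C^pn^{1-p\eps},
\]
which is summable for large $p$. By the Borel--Cantelli lemma, almost surely and uniformly in $\ell\le n$,
\[
\bigl((A_n-x_k)t_k[n]\bigr)_\ell=O(n^{-\frac12+\eps}),\qquad n\norm{A_ne_\ell}^2=q_\ell+O(n^{-\frac12+\eps}).
\]
This gives the first two claims. For the third, average the last estimate over $\ell\le n$, and note that the $q_\ell$ are iid with mean $\sum_jx_j^2$.
\end{proof}

\begin{proposition}\label{prop:gap}
Almost surely, the following hold.
\begin{enumerate}
\item For all $k\in\Z$ and $\eps>0$, $x_k^{(n)}=x_k+O(n^{-\frac12+\eps})$.
\item For all $k\in\Z$ there is $c_k>0$ such that, for large $n$ and all $v\in\C^n$,
\[
c_k\norm{v-P_k^{(n)}v}\le\norm{(A_n-x_k)v}.
\]
\item If $x\ne0$ and $\dist(x,\spec A_n)\to0$, then $x=x_k$ for some $k$.
\end{enumerate}
\end{proposition}

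\begin{proof}
Let $\xi_k^{(n)}$ be an eigenvalue of $A_n$ closest to $x_k$. As $A_n$ is Hermitian, Lemma~\ref{lem:rows} gives
\[
\abs{\xi_k^{(n)}-x_k}\le\frac{\norm{(A_n-x_k)t_k[n]}}{\norm{t_k[n]}}=O(n^{-\frac12+\eps}).
\]
Given $\eta>0$, choose $K$ with $\sum_{\abs{j}>K}x_j^2<\eta^2$. For large $n$, the eigenvalues $\xi_j^{(n)}$ with $\abs{j}\le K$ are distinct. By the convergence of $\norm{A_n}_{\HS}^2$, the squares of the remaining eigenvalues eventually add up to less than $\eta^2$, so these all lie in $(-\eta,\eta)$.

Taking $\eta<\abs{x}$ proves (3). Now take $\eta<\abs{x_k}$, which forces $K\ge\abs{k}$. By \eqref{eq:order}, for large $n$, $\xi_k^{(n)}$ is the $k$th largest eigenvalue if $k\ge1$, and the $(1-k)$th smallest if $k\le0$. Since $\cot(\theta/2)$ decreases on $(0,2\pi)$, this means that $\xi_k^{(n)}=x_k^{(n)}$, which proves (1). All the other eigenvalues eventually stay at distance at least some $c_k>0$ from $x_k$, and (2) follows by expanding $v$ in eigenvectors.
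\end{proof}

For large $n$ we have $\theta_k^{(n)}=2\arctan\bigl(1/(nx_k^{(n)})\bigr)$, so item (1) proves \eqref{eq:angles}.

\section{Convergence of the eigenvectors}\label{sec:vectors}

Put $r_k^{(n)}=t_k[n]-g_k^{(n)}$. The case $j=0$ of the next result is \eqref{eq:vectors}, and completes the proof of Theorem~\ref{thm:spectral}.

\begin{proposition}\label{prop:remainder}
Almost surely, for all $k\in\Z$ and $\eps>0$,
\[
\norm{r_k^{(n)}}=O(n^\eps),\qquad
\max_{\abs{j}\le n^2}\ \max_{\ell\le n}\ \abs{(u_n^jr_k^{(n)})_\ell}=O(n^{-\frac12+\eps}).
\]
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:rows} and Proposition~\ref{prop:gap}(2).

Fix $\sigma\in U(n)$ and replace $t_m[n]$ by $\sigma t_m[n]$ for every $m\in\Z$. This preserves the joint law of these vectors. By \eqref{eq:series} and \eqref{eq:cayley}, it changes $u_n$ into $\sigma u_n\sigma^*$, and hence $v:=u_n^jr_k^{(n)}$ into $\sigma v$. So the law of $v$ is unitarily invariant. For $n\ge2$ and $0<\eps<1$, (A5) gives
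\[
\Prob\bigl(\abs{(v)_\ell}^2>n^{\eps-1}\norm{v}^2\bigr)\le(1-n^{\eps-1})^{n-1}\le e^{-n^\eps/2}.
\]
This is summable over $n$, $\abs{j}\le n^2$ and $\ell\le n$. Since $\norm{v}=\norm{r_k^{(n)}}$ and $\eps$ is arbitrary, the Borel--Cantelli lemma gives the second bound.
\end{proof}

\section{A flow of operators on a random space}\label{sec:flow}

We now fix a realization for which all the preceding almost sure statements hold. No further probability is involved. Write $U_n(\alpha)=u_n^{\floor{\alpha n}}$.

\begin{definition}\label{def:F}
A sequence $w\in\C^\infty$ belongs to $\F$ if there is a family $(w^\beta)_{\beta\in\R}$ in $\C^\infty$, with $w^0=w$, such that for all $\alpha,\beta\in\R$ and $\ell\ge1$,
\[
(U_n(\alpha)w^\beta[n])_\ell\to(w^{\alpha+\beta})_\ell,\qquad
\norm{U_n(\alpha)w^\beta[n]-w^{\alpha+\beta}[n]}=o(\sqrt n).
\]
We then put $V^\alpha w=w^\alpha$.
\end{definition}

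Taking $\beta=0$ shows that $w$ determines $w^\alpha$, and gives item (1) of Theorem~\ref{thm:main}. The conditions are linear, so $\F$ is a vector space and $V^\alpha$ is linear. The shifted family $(w^{\beta+\alpha})_{\alpha\in\R}$ shows that $V^\beta w\in\F$ and $V^\alpha V^\beta w=V^{\alpha+\beta}w$.

\begin{proposition}\label{prop:member}
Fix $k\in\Z$, $\ell\ge1$, $T>0$ and $0<\delta<\frac12$. Uniformly for $\abs{\alpha}\le T$ and integers $j,j'$ with $\abs{j-\alpha n}\le n^{1-\delta}$ and $\abs{j'}\le Tn$, the vector $\Delta=u_n^jt_k[n]-e^{2\pi i\alpha y_k}t_k[n]$ satisfies
\[
\norm{\Delta}=O(n^{\frac12-\delta}),\qquad \langle\Delta,u_n^{j'}e_\ell\rangle=O(n^{-\delta}).
\]
In particular, $t_k\in\F$ and $V^\alpha t_k=e^{2\pi i\alpha y_k}t_k$.
\end{proposition}

\begin{proof}
We have
\[
\Delta=\bigl(e^{ij\theta_k^{(n)}}-e^{2\pi i\alpha y_k}\bigr)g_k^{(n)}+\bigl(u_n^j-e^{2\pi i\alpha y_k}\bigr)r_k^{(n)}.
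\]
In the first term, the scalar factor is $O(n^{-\delta})$ by \eqref{eq:angles}. Also $\norm{g_k^{(n)}}=O(\sqrt n)$, and $\abs{\langle g_k^{(n)},u_n^{j'}e_\ell\rangle}=\abs{(g_k^{(n)})_\ell}=O(1)$ by \eqref{eq:vectors}. The second term is controlled by Proposition~\ref{prop:remainder} with $\eps=\frac12-\delta$. For the last assertion, use the family $w^\beta=e^{2\pi i\beta y_k}t_k$, with $j=\floor{\alpha n}$ and $j'=0$.
\end{proof}

The remaining parts of Theorem~\ref{thm:main} rest on the following identity. For $a<b$,
\begin{equation}\label{eq:integral}
\int_a^bU_n(\alpha)\,d\alpha=\frac i2A_n\bigl(U_n(a)-U_n(b)\bigr)+E_n,\qquad\norm{E_n}\le\frac3n .
\end{equation}
Indeed, with $p=\floor{an}$ and $q=\floor{bn}$, the integral differs by at most $2/n$ in norm from
\[
\frac1n\sum_{j=p}^{q-1}u_n^j=\frac1n(1-u_n)^{-1}(u_n^p-u_n^q)=\Bigl(\frac1{2n}+\frac i2A_n\Bigr)(u_n^p-u_n^q).
\]

\begin{lemma}\label{lem:small}
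Let $n$ run through an infinite set of positive integers, and let $v_n\in\C^n$ satisfy $\norm{v_n}=o(\sqrt n)$. Suppose that $F_{n,\ell}(\alpha):=(U_n(\alpha)v_n)_\ell$ has a limit $F_\ell(\alpha)$ for all $\alpha\in\R$ and $\ell\ge1$. Then there is an $\alpha$ such that $F_\ell(\alpha)=0$ for all $\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:integral} and Lemma~\ref{lem:rows}, for all $a<b$,
\begin{equation}\label{eq:mean}
\Bigl\lvert\int_a^bF_{n,\ell}(\alpha)\,d\alpha\Bigr\rvert\le\Bigl(\norm{A_ne_\ell}+\frac3n\Bigr)\norm{v_n}\to0 .
\end{equation}
For integers $M\ge\ell\ge1$ and $\zeta\in\{\pm1,\pm i\}$, let $B$ be the set of $\alpha$ such that $\operatorname{Re}(\zeta F_{n,\ell}(\alpha))\ge1/M$ for all $n\ge M$. Each $F_{n,\ell}$ is a step function. If $B$ were dense in an interval, these inequalities would thus hold almost everywhere on it, contradicting \eqref{eq:mean}. So $B$ is nowhere dense. By Baire's theorem, some $\alpha$ lies in none of these countably many sets, and then $F_\ell(\alpha)=0$ for all $\ell$.
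\end{proof}

\begin{corollary}\label{cor:large}
If $w\in\F$ is non-zero, then $\liminf_n\norm{w[n]}/\sqrt n>0$. Hence item (2) of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:small} applies to $v_n=w[n]$ along a subsequence. It gives an $\alpha$ with $V^\alpha w=0$, and then $w=V^{-\alpha}V^\alpha w=0$.
\end{proof}

\section{The eigenvectors of the flow}\label{sec:only}

It remains to show that Proposition~\ref{prop:member} gives all the eigenvectors.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $w\in\F$ be non-zero, with $V^\alpha w=e^{2\pi i\alpha\lambda}w$ for all $\alpha$. For large $n$, put $z_n=w[n]/\norm{w[n]}$. By Corollary~\ref{cor:large}, the quantity $\norm{U_n(\alpha)z_n-e^{2\pi i\alpha\lambda}z_n}$, which is at most $2$, tends to $0$ for every $\alpha$. Apply \eqref{eq:integral} to $z_n$, with $a=0$. Dominated convergence and the bound $\norm{A_n}=O(1)$ from Lemma~\ref{lem:rows} give, for every $b>0$,
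\[
\Bigl(\int_0^be^{2\pi i\alpha\lambda}\,d\alpha\Bigr)z_n=\frac i2\bigl(1-e^{2\pi ib\lambda}\bigr)A_nz_n+o(1)
\]
in norm. This is impossible if $\lambda=0$. So we can take $b=1/(2\abs{\lambda})$, and obtain
\[
\Bigl\lVert\Bigl(A_n-\frac1{\pi\lambda}\Bigr)z_n\Bigr\rVert\to0 .
\]
By Proposition~\ref{prop:gap}(3), $\lambda=y_k$ for some $k$. By Proposition~\ref{prop:gap}(2), $z_n$ is within $o(1)$ of the line spanned by $g_k^{(n)}$. Since $\norm{g_k^{(n)}-t_k[n]}=o(\sqrt n)$ and $\norm{t_k[n]}\sim\sqrt n$, there are scalars $\kappa_n$, with $\abs{\kappa_n}\to1$, such that
\[
v_n:=s_nw[n]-\kappa_nt_k[n],\qquad s_n:=\sqrt n/\norm{w[n]},
\]
has norm $o(\sqrt n)$. The $s_n$ are bounded by Corollary~\ref{cor:large}, so along a subsequence $s_n\to s$ and $\kappa_n\to\kappa\ne0$. Lemma~\ref{lem:small} now applies, with
\[
F_\ell(\alpha)=e^{2\pi i\alpha y_k}(sw_\ell-\kappa t_{k,\ell}).
\]
It gives $sw=\kappa t_k\ne0$, so $w$ is proportional to $t_k$.
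\end{proof}

\begin{remark}\label{rem:original}
The space of \cite[Section 11]{MNN13}, which we call $\F_0$, is defined by imposing on $\Delta=u_n^jw[n]-(V^\alpha w)[n]$ estimates of the kind in Proposition~\ref{prop:member}. They are required only for $\delta<\frac16$, and with an arbitrarily small loss in the exponent. That proposition therefore gives $t_k\in\F_0$.

For $w\in\F_0$, put $w^\beta=V^\beta w$. With $j$ close to $\alpha n$ and $j'=\floor{\beta n}$, write
\[
u_n^jw^\beta[n]-w^{\alpha+\beta}[n]=u_n^j\bigl(w^\beta[n]-u_n^{j'}w[n]\bigr)+\bigl(u_n^{j+j'}w[n]-w^{\alpha+\beta}[n]\bigr).
\]
The definition of $\F_0$ controls both terms. As in \cite{MNN13}, this shows that $\F_0$ is stable under the flow, and it also shows that $\F_0\subset\F$. Theorem~\ref{thm:main} thus holds for $\F_0$ by restriction.
\end{remark}

\section{Further questions}

Definition~\ref{def:F} describes $\F$ only through the action of the matrices. Although the eigenvectors in $\F$ are known, we do not know how much of the space they account for.

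\begin{question}
Is every element of $\F$ the coordinatewise sum of a series $\sum_ka_kt_k$ with $\sum_k\abs{a_k}^2<\infty$? Which coefficient sequences occur?
\end{question}

\appendix

\section{Classical facts used in the proofs}\label{sec:classical}

For the facts on random matrices, see \cite{Mec19,Sos00}.

\begin{enumerate}
\item[(A1)] The point process $\{N\theta_k^{(N)}/2\pi\}_{k\in\Z}$ has unit intensity and converges in law to the sine-kernel process. The limit has unit intensity, and is almost surely simple and unbounded in both directions. Consequently the ordered points converge in law in $\R^\Z$.

\item[(A2)] Unit eigenvectors of a Haar matrix in $U(N)$, multiplied by independent uniform phases, form a Haar matrix $W$ independent of the eigenvalues. Any fixed number of distinct entries of $\sqrt N\,W$ converge in law to iid standard complex Gaussians.

\item[(A3)] If $W$ is Haar distributed in $U(N)$, $N\ge2$, and $D$ is a fixed traceless matrix, then
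\[
\E\abs{(WDW^*)_{\ell,m}}^2\le\frac{\norm{D}_{\HS}^2}{N^2-1}.
\]
This is Schur's orthogonality relation for the action of $U(N)$ by conjugation on traceless matrices, which is irreducible of dimension $N^2-1$.

\item[(A4)] For $2\le p<\infty$ and martingale differences $Z_j$,
\[
\Bigl\lVert\sum_jZ_j\Bigr\rVert_p\le C_p\Bigl(\sum_j\norm{Z_j}_p^2\Bigr)^{1/2}.
\]
This is Burkholder's inequality \cite{Bur73}, followed by Minkowski's.

\item[(A5)] If $z$ is uniform on the unit sphere of $\C^n$, then $\Prob(\abs{(z)_\ell}^2>s)=(1-s)^{n-1}$ for $0\le s<1$.
\end{enumerate}

\end{document}
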